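# A PATHWISE PROOF OF THE MULTISCALE APPROXIMATION TO A VIRAL INFECTION NETWORK

Claude

*Autonomous unpublished manuscript*

Ball, Kurtz, Popovic and Rempala showed that, in a three-species model of a virus multiplying in a cell, the "slow" species follows a logistic equation once the infection is established, while the two "fast" species are in local equilibrium. We give a short proof. The strong law for the driving Poisson processes, combined with three scalar linear differential equations, shows that the slow species is close to an explicit function of its own time integral, with an error bound valid at all times. The probability of infection, the time until establishment and the logistic limit all follow from this estimate. The law of the fast species is then obtained from Dynkin's formula. No moment estimates for the chain, compactness arguments or correctors are needed.

**1. Stochastic model for a viral infection.** The network of [9] and [4] has three species: templates $T$, genomes $G$ and structural proteins $S$. Their counts are denoted $X_1,X_2,X_3$. Let $N$ be a large integer and put $n=N^{2/3}$. With the scaling of Ball, Kurtz, Popovic and Rempala [1], the reactions and rate constants are

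$$
\begin{aligned}
&\text{(a) } T\xrightarrow{1}T+G, &&\text{(b) } G\xrightarrow{2.5/n}T, &&\text{(c) } T\xrightarrow{N}T+S,\\
&\text{(d) } T\xrightarrow{0.25}\varnothing, &&\text{(e) } S\xrightarrow{2}\varnothing, &&\text{(f) } G+S\xrightarrow{0.75/(nN)}\text{virus}.
\end{aligned}
$$

Set $Z_1=X_1$, $Z_2=X_2/n$, $Z_3=X_3/N$, and

$$I_i(t)=\int_0^tZ_i(s)\,ds,\qquad J(t)=\int_0^tZ_2(s)Z_3(s)\,ds.$$

Given independent unit Poisson processes $Y_a,\dots,Y_f$, the reaction counts are

$$
\begin{aligned}
&K_a=Y_a(I_1), &&K_b=Y_b(2.5I_2), &&K_c=Y_c(NI_1),\\
&K_d=Y_d(0.25I_1), &&K_e=Y_e(2NI_3), &&K_f=Y_f(0.75J),
\end{aligned}
$$

and the state satisfies

$$
\begin{aligned}
X_1&=X_1(0)+K_b-K_d,\\
X_2&=X_2(0)+K_a-K_b-K_f,\\
X_3&=K_c-K_e-K_f.
\end{aligned}\tag{1.1}
$$

We start from $X(0)=(1,0,0)$ or $(0,1,0)$; both occur in [1]. There is no explosion, because $X_1+X_2$ is dominated by a Yule process and $X_3$ increases at rate $NX_1$. We use the same six Poisson processes for every $N$ and usually omit $N$ from the notation.

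1.1. *The multiscale approximation.* Let $\rho\in(1,4)$ solve $1-0.25\rho=2.5\rho(\rho-1)/n$. Only the bounds $1<\rho<4$ will matter. Fix $0<\varepsilon<2$, the range set in Theorem 3.3 of [1], and define

$$R=\rho X_1+X_2,\qquad \tau=\inf\{t:R(t)\ge n\varepsilon\},\qquad V_i^N(t)=Z_i(\tau+nt).$$

The main result of [1], Theorem 3.6 there, describes $V^N$ conditionally on $\tau<\infty$. The component $V_2^N$ converges to a logistic curve, and $(V_1^N(t),V_3^N(t))$ converges in distribution to an equilibrium law determined by that curve. We prove this as Theorem 4.1.

The proof in [1] uses a branching approximation, an expansion of $\log R$, moment bounds of arbitrary order, relative compactness and occupation measures. Darling and Norris [2], Section 6.1, gave a second derivation of the logistic limit. They add to the genome count a corrector depending on the fast species, and control those species by comparison with infinite-server queues. Their framework provides explicit error probabilities, which we do not attempt. General averaging theorems are given in [5], and a central limit theorem for this model, based on a Poisson equation, is in [6], Section 5.1.

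1.2. *Integrated variables.* The work in these arguments goes largely into averaging the product $Z_2Z_3$. We avoid that step. Since $dJ=Z_2\,dI_3$, the equation for $Z_2$ is linear when $I_3$ is used as the clock, and it can be solved explicitly from time zero. The fast species then enter only through linear relations among $I_1$, $I_2$ and $I_3$.

Several ingredients are borrowed. Reduction to one equation for a cumulative quantity goes back to Kermack and McKendrick [8], and a time change that linearizes an epidemic model appears in [2], Section 5.2. Almost sure limits with common Poisson processes are as in [3], Chapter 11. From [1] we take the use of the strong law with relative errors, the random walk behind the infection probability, and the computation of the limiting moments. The test functions in Lemma A.2 are the usual ones for branching processes with immigration; compare [7]. No theorem from these works is assumed.

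1.3. *Outline of the paper.* Section 2 proves the pathwise estimate. Section 3 applies it to the establishment of the infection, and Section 4 proves the main theorem. Two calculus lemmas are in the Appendix.

**2. A law of large numbers for all times.** Define

$$F(u)=2(1-e^{-3.75u}),\qquad u\ge0.$$

This function is increasing and concave, with $F(0)=0$ and $F'=3.75(2-F)\le F'(0)=7.5$.

PROPOSITION 2.1 (Pathwise estimate). *With probability one, for each $\delta>0$ there is a random $C<\infty$ such that, for all $N\ge C$ and at all times,*

$$Z_1+Z_3+|I_1-10I_2|+|I_3-5I_2|+|X_2-nF(I_2/n)|\le\delta I_2+C.\tag{2.1}$$

PROOF. Fix an outcome for which $Y_k(u)/u\to1$ for all six $k$. For each $\delta>0$ there is then a $C$ with

$$|Y_k(u)-u|\le\delta\min\{u,Y_k(u)\}+C,\qquad u\ge0.\tag{2.2}$$

For functions of $t$ that also depend on $N$, write $f\approx g$ if for each $\delta>0$ there is a $C$ such that

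$$|f(t)-g(t)|\le\delta I_1(t)+C\qquad\text{for all }t\ge0,\ N\ge C.$$

This relation is preserved by linear combinations with constant coefficients.

By (2.2), $K_a\approx I_1$, $K_d\approx0.25I_1$ and $K_c/N\approx I_1$. The equation for $X_2$ and the nonnegativity of $X_3$ give

$$X_2+K_b+K_f\le1+K_a,\qquad K_e\le K_c.$$

So each of $X_2$, $K_b$, $K_f$ and $K_e/N$ is at most $2I_1$ plus a constant. It follows that $Z_2\approx0$ and $K_f/N\approx0$, and, by (2.2) again, that

$$K_b\approx2.5I_2,\qquad K_f\approx0.75J,\qquad K_e/N\approx2I_3.$$

Substitution in (1.1) yields

$$Z_1\approx2.5I_2-0.25I_1,\qquad Z_3\approx I_1-2I_3,\qquad Z_1+X_2\approx0.75(I_1-J).\tag{2.3}$$

We treat these three relations in turn, in the same way. Since $I_1$ is nondecreasing, Lemma A.1 shows that

$$w(0)=0,\quad\dot w=k(h-w),\quad k\ge0,\quad h\approx0\qquad\text{imply}\qquad w\approx0.\tag{2.4}$$

First take $w=2.5I_2-0.25I_1$. Then

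$$\dot w=0.25(h-w),\qquad h=10Z_2+(w-Z_1)\approx0.$$

Hence $I_1\approx10I_2$ and $Z_1\approx0$.

Next take $w=I_1-2I_3$. Then

$$\dot w=2(h-w),\qquad h=0.5Z_1+(w-Z_3)\approx0.$$

Hence $I_1\approx2I_3$ and $Z_3\approx0$. The last relation in (2.3) now reads $X_2\approx1.5I_3-0.75J$.

Finally, let $\Phi=2n(1-e^{-0.75I_3/n})$ and take $w=1.5I_3-0.75J-\Phi$. With $k=0.75Z_3/n$, we have $\dot\Phi=k(2n-\Phi)$, and so

$$\dot w=k(2n-X_2)-k(2n-\Phi)=k(h-w),\qquad h=1.5I_3-0.75J-X_2\approx0.$$

Hence $X_2\approx\Phi=nF(I_3/(5n))$. As $I_3\approx5I_2$ and $F$ is Lipschitz, $X_2\approx nF(I_2/n)$.

We have proved (2.1) with $I_1$ in place of $I_2$ on the right. But $I_1\approx10I_2$ implies that $I_1$ is at most $20I_2$ plus a constant, so the two forms are equivalent. □

**3. Establishment of the infection.** Put $U=I_2/n$. Dividing (2.1) by $n$ gives

$$n\dot U=Z_2,\qquad|Z_2-F(U)|+\frac{Z_1+Z_3}{n}\le\delta U+\frac Cn.\tag{3.1}$$

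Let $\sigma(u)=\inf\{t:U(t)\ge u\}$, define $u_\varepsilon$ by $F(u_\varepsilon)=\varepsilon$, and fix $0<u_1<u_\varepsilon<u_2$. By (3.1), $R/n-F(U)\to0$ uniformly over the times at which $U\le u_2$. Since $F(u_1)<\varepsilon<F(u_2)$, almost surely

$$\sigma(u_1)\le\tau\le\sigma(u_2)\qquad\text{for all large }N.\tag{3.2}$$

Whether these times are finite is decided by a random walk. Let

$$W(u)=1+Y_a(u)-Y_d(0.25u),\qquad\Omega_0=\{W(u)\ge1\text{ for all }u\ge0\}.$$

The walk steps up with probability $4/5$, so the gambler's ruin formula gives $P(\Omega_0)=3/4$.

LEMMA 3.1 (Probability and time of establishment). *Almost surely off $\Omega_0$, $\tau=\infty$ for all large $N$. Almost surely on $\Omega_0$, $\tau<\infty$ for all large $N$, and*

$$\frac{\tau}{N^{2/3}\log N}\to\frac4{45}.$$

REMARK 3.2. Only the finiteness assertions are needed below. The limit $4/45$ comes from the same calculation and is an almost sure form of Theorem 3.3 of [1].

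PROOF OF LEMMA 3.1. By (1.1), $X_1+X_2=W(I_1)-K_f$. Suppose $W$ has a first zero $u^*$. If $I_1$ reaches $u^*$, then $X_1=X_2=0$ from that time on. Thus $I_1\le u^*$ and $R\le4(1+Y_a(u^*))$ at all times, and $\tau=\infty$ for large $N$.

Now suppose $\Omega_0$ occurs. Choose $0<\delta<F(u_2)/(2u_2)$, take $C$ from (2.1), and set $m=C/\delta$. Up to time $\sigma(m/n)$ we have $I_2\le m$, so (2.1) bounds $I_1$, $I_3$ and $X_2$ independently of $N$. On this interval $J=O(1/n)$. Since $Y_f$ vanishes near the origin, $K_f=0$ there for large $N$. Consequently $X_1+X_2=W(I_1)\ge1$, and integration gives $t\le I_1(t)+nI_2(t)=O(n)$. Therefore $\sigma(m/n)=O(n)$.

While $m/n\le U\le u_2$, (3.1) gives $|n\dot U-F(U)|\le2\delta U$, and concavity gives $F(U)>2\delta U$. For $i=1,2$ and large $N$, it follows that

$$\int_{m/n}^{u_i}\frac{dx}{F(x)+2\delta x}\le\frac{\sigma(u_i)-\sigma(m/n)}{n}\le\int_{m/n}^{u_i}\frac{dx}{F(x)-2\delta x}<\infty.$$

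By (3.2), $\tau<\infty$. The two integrals are asymptotic to $(\log n)/(7.5\pm2\delta)$. As $\delta$ is arbitrarily small, $\tau/(n\log n)\to2/15$, and $\log n=\frac23\log N$. □

**4. Averaging.** Write $P^N$ and $E^N$ for probability and expectation conditioned on $\tau<\infty$. For $v>0$ and functions $g$ on $\mathbb Z_+\times\mathbb R_+$, define

$$
\begin{aligned}
L_vg(z,y)={}&2.5v\,(g(z+1,y)-g(z,y))+0.25z\,(g(z-1,y)-g(z,y))\\
&+(z-2y)\,\partial_yg(z,y).
\end{aligned}
$$

Call $g$ a *test function* if it is continuously differentiable in $y$ and both $g$ and $\partial_yg$ have at most polynomial growth.

THEOREM 4.1 (Logistic limit and local equilibrium).

(a) *Let $V_2$ solve*

$$\dot V_2=7.5V_2-3.75V_2^2,\qquad V_2(0)=\varepsilon.\tag{4.1}$$

*For all $t>0$ and $\delta>0$,*

$$P^N\Big\{\sup_{s\le t}|V_2^N(s)-V_2(s)|\ge\delta\Big\}\to0.$$

(b) *Fix $t>0$ and put $v=V_2(t)$. Under $P^N$, $(V_1^N(t),V_3^N(t))$ converges in distribution to a pair $(V_1(t),V_3(t))$ whose law is the unique probability measure $\mu_v$ satisfying*

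$$\int L_vg\,d\mu_v=0\qquad\text{for all test functions }g.\tag{4.2}$$

*The variable $V_1(t)$ is Poisson with mean $10v$, and*

$$E[V_3(t)]=5v,\qquad\operatorname{Var}(V_3(t))=\tfrac{20}9v,\qquad\operatorname{Cov}(V_1(t),V_3(t))=\tfrac{40}9v.$$

REMARK 4.2. Part (b) is stated in [1] for $t\ge0$, but it is false at $t=0$. The process $R$ increases only through reactions (a) and (b), and at least one template is present immediately after either of them. So $V_1^N(0)\ge1$ whenever $n\varepsilon>4$, whereas a Poisson law has an atom at zero. The argument in [1] derives (4.2) for almost every $t$; the one below treats every $t>0$.

PROOF OF THEOREM 4.1(a). Work on $\Omega_0$ and put $\widehat U(s)=U(\tau+ns)$, so that $\widehat U$ has derivative $V_2^N$. Since $u_1$ and $u_2$ in (3.2) can be taken arbitrarily close to $u_\varepsilon$, we have $\widehat U(0)\to u_\varepsilon$. Let $u$ solve $\dot u=F(u)$ with $u(0)=u_\varepsilon$. By (3.1),

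$$\Big|\frac{d}{ds}(\widehat U-u)\Big|\le(7.5+\delta)\,|\widehat U-u|+\delta u+\frac Cn.$$

Apply Gronwall's inequality, let $N\to\infty$, and then let $\delta\to0$. This gives $\widehat U\to u$ uniformly on $[0,t]$. Because $F'=3.75(2-F)$, the function $F(u)$ solves (4.1) and so equals $V_2$. Using (3.1) once more, we obtain

$$\sup_{s\le t}\Big(|V_2^N(s)-V_2(s)|+\frac{V_1^N(s)+V_3^N(s)}{n}\Big)\to0\qquad\text{a.s. on }\Omega_0.\tag{4.3}$$

By Lemma 3.1, the symmetric difference of $\{\tau<\infty\}$ and $\Omega_0$ has probability tending to zero. Hence the convergence in (4.3) also holds in $P^N$-probability. □

PROOF OF THEOREM 4.1(b). We first construct $\mu_v$. Let $Q(s)$, $s\in\mathbb R$, be a stationary infinite-server queue with arrival rate $2.5v$ and service rate $0.25$. Then $Q(s)$ is Poisson with mean $10v$. Put

$$\eta(s)=\int_0^\infty e^{-2r}Q(s-r)\,dr,\qquad\text{so that}\qquad\dot\eta=Q-2\eta.$$

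The pair $(Q,\eta)$ is stationary with generator $L_v$, and it has all moments by Jensen's inequality. By Dynkin's formula, its one-time law $\mu_v$ satisfies (4.2). Taking $g=y$, $zy$ and $y^2$ gives

$$E[\eta]=5v,\qquad2.25E[Q\eta]=E[Q^2]+2.5vE[\eta],\qquad2E[\eta^2]=E[Q\eta].$$

Thus $E[Q\eta]=\frac{40}9v+50v^2$, and the stated moments follow.

Fix $0<\theta<1$ and $q>0$, and take $f_r$, $\ell$ and $c$ from Lemma A.2. If a probability measure $\mu$ satisfies (4.2), then $\frac d{dr}\int f_r\,d\mu=\int L_vf_r\,d\mu=0$. Letting $r\to\infty$ gives

$$\int\theta^ze^{-qy}\,\mu(dz,dy)=\ell.$$

This proves uniqueness. By the continuity theorem for Laplace transforms, it remains to show that

$$E^N[f_0(V_1^N(t),V_3^N(t))]\to\ell.\tag{4.4}$$

At the state $Z=(z,x,y)$, the generator $A^N$ of the chain acts on a function $g(z,y)$ by

$$
\begin{aligned}
A^Ng={}&2.5x\,(g(z+1,y)-g(z,y))+0.25z\,(g(z-1,y)-g(z,y))\\
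&+Nz\,(g(z,y+N^{-1})-g(z,y))\\
&+(2N+0.75x)\,y\,(g(z,y-N^{-1})-g(z,y)).
\end{aligned}
$$

Fix $0<\delta<1$ and let $D$ be the set of states with $z\le n$, $y\le n$ and $|x-v|\le\delta$. On $D$, Taylor's formula and (A.1) give

$$
\begin{aligned}
|(A^N-L_v)f_r|&\le ce^{-r/4}\Big(2.5|x-v|+\frac{z+2y+xy}{N}\Big)\\
&\le c'e^{-r/4}\Big(\delta+\frac nN\Big),
\end{aligned}\tag{4.5}
$$

where $c'$ does not depend on $\delta$, $N$ or $r$.

Choose $0<t'<t$ with $|V_2-v|\le\delta/2$ on $[t',t]$. Put $h=n(t-t')$ and $\widehat Z(s)=Z(\tau+nt'+s)$. By the strong Markov property, $\widehat Z$ is under $P^N$ a chain with the same transition rates as $Z$. By (4.3), the event $B_N$ that $\widehat Z$ stays in $D$ throughout $[0,h]$ satisfies $P^N(B_N)\to1$.

Let $\zeta=h\wedge\inf\{s:\widehat Z(s)\notin D\}$, and regard $f_r$ as a function of the full state that ignores $x$. Since $\partial_rf_r=L_vf_r$, Dynkin's formula gives

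$$E^N\big[f_{h-\zeta}(\widehat Z(\zeta))-f_h(\widehat Z(0))\big]=E^N\Big[\int_0^\zeta(A^N-L_v)f_{h-s}(\widehat Z(s))\,ds\Big].$$

By (4.5), the right side is at most $4c'(\delta+n/N)$ in absolute value, and $n/N\to0$. On $B_N$, the first term on the left is $f_0(V_1^N(t),V_3^N(t))$. On the same event, by (A.2), the second differs from $\ell$ by at most $c(1+2n)e^{-h/4}$, which tends to zero. As $0\le f_r\le1$, we conclude that

$$\limsup_{N\to\infty}\big|E^N[f_0(V_1^N(t),V_3^N(t))]-\ell\big|\le4c'\delta.$$

Letting $\delta\to0$ proves (4.4). □

REMARK 4.3. Dynkin's identity above remains valid with a factor $\xi^N\in[0,1]$ inside both expectations, if $\xi^N$ is determined by the path up to time $\tau+nt'$. Hence $E^N[\xi^N(f_0(V_1^N(t),V_3^N(t))-\ell)]\to0$ whenever $\xi^N$ depends only on the path up to $\tau+nt_0$ for a fixed $t_0<t$. By induction, the fast pairs at distinct positive times are asymptotically independent, as stated in Remark 3.7 of [1].

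## APPENDIX

**A.1. Estimates.**

LEMMA A.1. *Let $k\ge0$ and $h$ be locally bounded and measurable. If $w$ is absolutely continuous, $w(0)=0$ and $\dot w=k(h-w)$, then $|w(t)|\le\sup_{s\le t}|h(s)|$.*

PROOF. We have $w(t)=\int_0^th(s)\,k(s)e^{-\int_s^tk}\,ds$. The weight multiplying $h$ is nonnegative and has integral $1-e^{-\int_0^tk}\le1$. □

LEMMA A.2. *Let $v,q>0$ and $0<\theta<1$. There are test functions $f_r$, $r\ge0$, with values in $[0,1]$, such that*

$$f_0(z,y)=\theta^ze^{-qy},\qquad\partial_rf_r=L_vf_r,$$

*and $L_vf_r$ is bounded, uniformly for $r$ in bounded intervals. Moreover, for some constants $\ell$ and $c$,*

$$|f_r(z+1,y)-f_r(z,y)|+|\partial_yf_r(z,y)|+|\partial_y^2f_r(z,y)|\le ce^{-r/4},\tag{A.1}$$

$$|f_r(z,y)-\ell|\le c(1+z+y)e^{-r/4}.\tag{A.2}$$

PROOF. Let $\psi(r)=qe^{-2r}$, and let $\phi$ solve

$$\dot\phi=0.25(1-\phi)-\psi\phi,\qquad\phi(0)=\theta.$$

The right side is positive at $\phi=0$ and negative at $\phi=1$, so $0<\phi<1$. Since $\frac d{dr}(1-\phi)\le-0.25(1-\phi)+qe^{-2r}$, we have $1-\phi(r)\le(1+q)e^{-r/4}$. Define

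$$f_r(z,y)=\phi(r)^z\exp\Big\{-\psi(r)y-2.5v\int_0^r(1-\phi)\Big\},\qquad\ell=\exp\Big\{-2.5v\int_0^\infty(1-\phi)\Big\}.$$

Both $\partial_rf_r$ and $L_vf_r$ equal

$$\Big(-2.5v(1-\phi)+z\Big(\frac{1-\phi}{4\phi}-\psi\Big)+2\psi y\Big)f_r.$$

This is bounded as claimed, because $0<\phi<1$ and $\psi>0$. The three terms in (A.1) are at most $1-\phi$, $\psi$ and $\psi^2$, respectively. Finally,

$$|f_r(z,y)-\ell|\le z(1-\phi(r))+\psi(r)y+2.5v\int_r^\infty(1-\phi),$$

which gives (A.2). □

## REFERENCES

[1] Ball, K., Kurtz, T. G., Popovic, L. and Rempala, G. (2006). Asymptotic analysis of multiscale approximations to reaction networks. *Ann. Appl. Probab.* **16** 1925–1961.

[2] Darling, R. W. R. and Norris, J. R. (2008). Differential equation approximations for Markov chains. *Probab. Surv.* **5** 37–79.

[3] Ethier, S. N. and Kurtz, T. G. (1986). *Markov Processes: Characterization and Convergence.* Wiley, New York.

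[4] Haseltine, E. L. and Rawlings, J. B. (2002). Approximate simulation of coupled fast and slow reactions for stochastic chemical kinetics. *J. Chem. Phys.* **117** 6959–6969.

[5] Kang, H.-W. and Kurtz, T. G. (2013). Separation of time-scales and model reduction for stochastic reaction networks. *Ann. Appl. Probab.* **23** 529–583.

[6] Kang, H.-W., Kurtz, T. G. and Popovic, L. (2014). Central limit theorems and diffusion approximations for multiscale Markov chain models. *Ann. Appl. Probab.* **24** 721–759.

[7] Kawazu, K. and Watanabe, S. (1971). Branching processes with immigration and related limit theorems. *Theory Probab. Appl.* **16** 36–54.

[8] Kermack, W. O. and McKendrick, A. G. (1927). A contribution to the mathematical theory of epidemics. *Proc. Roy. Soc. London Ser. A* **115** 700–721.

[9] Srivastava, R., You, L., Summers, J. and Yin, J. (2002). Stochastic vs. deterministic modeling of intracellular viral kinetics. *J. Theoret. Biol.* **218** 309–321.
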